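\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\V{\mathbb{V}}
\def\W{\mathbb{W}}
\def\fS{\mathfrak{S}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\ee{\mathbf{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\leg}[1]{\bigl(\tfrac{2}{#1}\bigr)}

\title{Euler characteristics of moduli spaces of spin curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

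\begin{document}

\begin{abstract}
We give a formula, valid in every genus, for the integer-valued Euler characteristics of the moduli spaces of even spin curves, of odd spin curves and of Prym curves, and more generally of each connected component of the moduli space of $r$-spin curves. The formula allows marked points and coefficients in any symplectic local system. It rests on a computation of the parity of the theta characteristics fixed by an arbitrary automorphism of a curve.
\end{abstract}

\maketitle

\section{Introduction}
In this paper, we determine the Euler characteristics of the moduli spaces $S_g^+$ and $S_g^-$ of smooth curves of genus $g\geqslant 2$ with an even, respectively odd, theta characteristic. For the moduli space of curves itself, Harer and Zagier computed in \cite{HZ} both the orbifold Euler characteristic $\zeta(1-2g)/(2-2g)$ and the integer-valued one, that is, the alternating sum of the Betti numbers. Their second formula was extended to pointed curves in \cite{BH}, and made equivariant for the permutations of the points in \cite{Gorsky}.

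The orbifold Euler characteristics of the spin moduli spaces follow at once by multiplying with the degree of the covering, but the integer-valued ones do not. To our knowledge they were available only in low genus. In genus two they can be read off from the cohomology of $M_{0,6}$, see \cite{Getzler0}, and from \cite[Section 4]{BC} in the case of local systems. In genus three one can use the results of \cite{Bergvall}. Homological stability for spin moduli spaces \cite{Harer} concerns degrees that are small compared to $g$, and the spin-weighted Euler characteristics of strata of differentials in \cite{CGMSS} are orbifold Euler characteristics.

Our main result is Theorem~\ref{thm-main}, which expresses the sum and the difference of the Euler characteristics of $S_g^+$ and $S_g^-$, for all $g$, in terms of Bernoulli numbers, Ramanujan sums and the Jacobi symbol $\leg{\cdot}$. The same formula gives the Euler characteristic of every symplectic local system on these spaces, the $\fS_n$-equivariant Euler characteristics of their $n$-pointed versions, and the corresponding numbers for the moduli space of Prym curves. As in \cite{Brown,HZ,Getzler2,Gorsky}, we write the Euler characteristic as a weighted sum over pairs $(C,\sigma)$ of a curve and an automorphism. What is needed in addition is the number of even and of odd theta characteristics fixed by $\sigma$, in a form that can be summed over all branching data. This is provided by Theorem~\ref{thm-fixed}.

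Invariant theta characteristics have been studied before. Their existence is due to Atiyah \cite{Atiyah}, and their total number was studied in \cite{KS}, see also \cite{BD}. Their parity was determined by Beauville \cite{Beauville} for involutions, by decomposing the space of sections into eigenspaces, and our argument extends his. For coverings with odd ramification, the appearance of $\leg{\cdot}$ goes back to Serre \cite{Serre}. We give complete proofs in all cases.

In Section~\ref{sec-setup} we introduce the moduli spaces and recall the method of Harer and Zagier. Section~\ref{sec-fixed} deals with a single automorphism. The formula for spin curves is proved in Section~\ref{sec-spin}, where we also list its first values and its asymptotics. Finally, Section~\ref{sec-higher} treats $r$-spin curves and curves with a point of order $r$ on the Jacobian.

\section{Spin curves and Euler characteristics}\label{sec-setup}
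We work over $\C$. Curves are smooth, projective and connected, and $g\geqslant 2$. We put $\ee(x)=e^{2\pi i x}$, we write $\mu$ for the M\"obius function and
\[
c_m(a)=\sum_{x\in(\Z/m\Z)^\times}\ee(ax/m)
\]
for the Ramanujan sum, and for odd $n$ we put $\leg{n}=(-1)^{(n^2-1)/8}$.

A theta characteristic on a curve $C$ is an isomorphism class of line bundles $L$ with $L^2\cong K_C$. It is even or odd according to the parity of $h^0(C,L)$. We will use two classical facts, see \cite{Atiyah,Mumford}. The parity is constant in families. Moreover, if $\vartheta$ is a theta characteristic on a curve $X$ of genus $h\geqslant0$, then $\eta\mapsto h^0(\vartheta\otimes\eta)+h^0(\vartheta) \bmod 2$ is a quadratic form on $\Jac(X)[2]$ whose bilinear form is the Weil pairing, and
\begin{equation}\label{eq-mumford}
\sum_{\vartheta}(-1)^{h^0(\vartheta)}=2^h,\qquad
\sum_{\vartheta}(-1)^{h^0(\vartheta)+h^0(\vartheta\otimes\eta)}=0\quad\text{for } 0\neq\eta\in\Jac(X)[2],
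\end{equation}
where the sums are over all theta characteristics on $X$.

Let $\cM_g$ be the moduli stack of curves of genus $g$. We denote by $\cS_g^+$, $\cS_g^-$ and $\cR_g$ its finite \'etale coverings whose fibres over $C$ are the sets of even theta characteristics, of odd theta characteristics and of points of order two on $\Jac(C)$. The coarse moduli spaces are denoted by $M_g$, $S_g^+$, $S_g^-$ and $R_g$.

\subsection{The cycle index}
Let $\cF\to\cM_g$ be a finite \'etale covering, with fibre $F_C$ over $C$ and coarse moduli space $F$. For a local system $\W$ of complex vector spaces on $\cM_g$ put
\[
E(\cF,\W)=\sum_i(-1)^i\dim H^i_c(\cF,\W).
\]
For $\W=\C$ this is the topological Euler characteristic $E(F)$ of $F$. For a constructible function $f$ of pairs $(C,\sigma)$, with $\sigma\in\Aut(C)$, put
\[
I_g(f)=\int_{M_g}\frac1{|\Aut(C)|}\sum_{\sigma\in\Aut(C)}f(C,\sigma),
\]
where the integral is with respect to the Euler characteristic. The direct image on $M_g$ of the pull-back of $\W$ to $\cF$ is a constructible sheaf with stalks $(\C[F_C]\otimes\W_C)^{\Aut(C)}$, and there are no higher direct images. Therefore
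\begin{equation}\label{eq-burnside}
E(\cF,\W)=I_g\bigl(|F_C^{\sigma}|\cdot\mathrm{tr}(\sigma\,|\,\W_C)\bigr).
\end{equation}

Given $(C,\sigma)$, let $k$ be the order of $\sigma$, put $G=\langle\sigma\rangle$ and let $\pi\colon C\to X=C/G$ be the quotient map. Let $h$ be the genus of $X$, let $s$ be the number of branch points $P\in X$ and let $m_P>1$ be their ramification indices. Then
\begin{equation}\label{eq-RH}
2g-2=k(2h-2)+\sum_P(k-k/m_P).
\end{equation}
We introduce variables $q_1,q_2,\ldots$, with $q_l$ of degree $l$, and we define
\[
q(\sigma)=q_k^{2h-2}\prod_P\frac{q_k}{q_{k/m_P}}
\qquad\text{and}\qquad
Z(\cF)=I_g\bigl(|F_C^\sigma|\,q(\sigma)\bigr).
\]
We call $Z(\cF)$ the cycle index of $\cF$. It is a homogeneous Laurent polynomial of degree $2g-2$. By \eqref{eq-burnside}, it contains the following information.
\begin{itemize}
\item Putting $q_l=1$ for all $l$ gives $E(F)$.
\item Let $\V$ be the local system with fibres $H^1(C,\C)$. By the Lefschetz fixed point formula, $\det(1-z\sigma\,|\,H^1(C,\C))$ is the value of $q_1^2\,q(\sigma)$ at $q_l=1-z^l$. Putting $q_l=(1-z_1^l)\cdots(1-z_n^l)$ in $q_1^2Z(\cF)$ therefore gives
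\[
\sum_{a_1,\ldots,a_n}E\bigl(\cF,\wedge^{a_1}\V\otimes\cdots\otimes\wedge^{a_n}\V\bigr)(-z_1)^{a_1}\cdots(-z_n)^{a_n}.
\]
The exterior powers generate the representation ring of $\mathrm{Sp}(2g)$, so this determines the Euler characteristic of every symplectic local system on $\cF$.
\item Let $p_l$ be the $l$th power sum. The equivariant Lefschetz numbers of $\sigma$ on the ordered configuration spaces of $C$ have as generating series the value of $q(\sigma)$ at $q_l=(1+p_l)^{-1}$, see \cite{Gorsky}. This substitution in $Z(\cF)$ therefore gives the sum over $n\geqslant0$ of the $\fS_n$-equivariant Euler characteristics of $\cF\times_{\cM_g}\cM_{g,n}$, written as symmetric functions.
\end{itemize}
We will therefore compute cycle indices.

\subsection{Equivariant line bundles}
Keep the notation above and let $M$ be a $G$-equivariant line bundle on $C$. The stabiliser of a point above $P$ acts on the tangent line through a faithful character $\tau$, and on the fibre of $M$ through a power $\tau^a$. We put
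\[
\age_P(M)=a/m_P\in\tfrac1{m_P}\Z/\Z.
\]
For instance $\age_P(K_C)=-1/m_P$. Let $D_P$ be the reduced fibre above $P$. Then $M$ can be written in a unique way as $\pi^*M_0\otimes\mathcal O(\sum a_PD_P)$ with $M_0\in\Pic(X)$ and $0\leqslant a_P<m_P$. Here $a_P/m_P=\{\age_P(M)\}$ is the fractional part of the age, and
\begin{equation}\label{eq-degree}
M_0=(\pi_*M)^G,\qquad \deg M_0=\frac{\deg M}{k}-\sum_P\{\age_P(M)\}.
\end{equation}
Let $N$ be the trivial line bundle on which $\sigma$ acts by $\ee(1/k)$, and put $\nu_P=\age_P(N)$. Then $\nu_P$ has order $m_P$ and $\sum_P\nu_P=0$. If we identify $G$ with $\frac1k\Z/\Z$ by sending $\sigma$ to $1/k$, then $\nu_P$ is the local monodromy of $\pi$ at $P$.

\subsection{The formula of Harer and Zagier}
Let $B_n$ denote the $n$th Bernoulli number. The following is proved in \cite{HZ}.

\begin{thm}[Harer--Zagier]\label{thm-HZ}
For $2h-2+s>0$ the orbifold Euler characteristic of $\cM_{h,s}$ is
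\[
\chi_{h,s}=(-1)^s\,\frac{(2h-1)B_{2h}}{(2h)!}\,(2h-3+s)!.
\]
\end{thm}

The next lemma is the weighted form of their count of automorphisms.

\begin{lem}\label{lem-count}
Assume that $f(C,\sigma)=f(k,h;\nu_1,\ldots,\nu_s)$ depends only on $k$, $h$ and the unordered collection of local monodromies. Then
\[
I_g(f)=\sum_{k,h,s}\frac{\chi_{h,s}}{k\cdot s!}\sum_{n\mid k}\mu(k/n)\,n^{2h}\sum_{\nu_1,\ldots,\nu_s}f(k,h;\nu_1,\ldots,\nu_s),
\]
where the $\nu_i$ run over the non-zero elements of $\frac1n\Z/\Z$ that have sum zero and whose orders satisfy \eqref{eq-RH}. The values of $f$ on data that do not come from any pair $(C,\sigma)$ can be chosen arbitrarily.
\end{lem}

\begin{proof}
The number $I_g(f)$ is the integral of $f$, with respect to the orbifold Euler characteristic, over the stack of pairs $(C,\sigma)$. Fix $k,h,s$ and order the branch points, which multiplies the integral by $s!$. We then have a map to $\cM_{h,s}$, whose fibre over $(X,P_1,\ldots,P_s)$ is the groupoid of connected $G$-coverings of $U=X\smallsetminus\{P_1,\ldots,P_s\}$ that are ramified at each $P_i$. Every object has $k$ automorphisms. The isomorphism classes with local monodromies $\nu_i$ correspond to the surjections $H_1(U,\Z)\to\frac1k\Z/\Z$ that send the loop around $P_i$ to $\nu_i$. The number of homomorphisms with these values on the loops and with image in $\frac1n\Z/\Z$ is $n^{2h}$ if the $\nu_i$ lie in this subgroup and have sum zero, and it is $0$ otherwise. M\"obius inversion gives the number of surjections, and the lemma follows.
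\end{proof}

All our formulas will be built from the following expression. Put
\[
\Psi(x,y)=\sum_{2h-2+s>0}\frac{\chi_{h,s}}{s!}\,x^{2h}y^s.
\]
For an integer $k\geqslant1$, a number $\kappa$, and a function $\gamma(m,a)$ of a divisor $m$ of $k$ and an integer $a$, define $H_{g,k}(\kappa,\gamma)$ to be the part of degree $2g-2$ of
\begin{equation}\label{eq-H}
\frac{1}{2k^2q_k^2}\sum_{n\mid k}\mu(k/n)\sum_{a=0}^{2k-1}
\Psi\Bigl(\kappa\, n\,q_k,\ \sum_{m\mid n,\ m>1}\gamma(m,a)\,\frac{q_k}{q_{k/m}}\Bigr).
\end{equation}
This is a finite sum, indexed by solutions of \eqref{eq-RH}. It vanishes for $k>84(g-1)$, because a positive number of the form $2h-2+\sum(1-1/m_P)$ is at least $1/42$.

For $x\in\frac1{2k}\Z/\Z$ we have
\begin{equation}\label{eq-orth}
\frac1{2k}\sum_{a=0}^{2k-1}\ee(ax)=\begin{cases}1&\text{if } x=0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Applying this to $x=\sum\nu_i$ in Lemma~\ref{lem-count}, we find the following.

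\begin{cor}\label{cor-count}
Let $f$ vanish on automorphisms of order different from $k$, and be equal to $\kappa^{2h}q(\sigma)\prod_P\phi(\nu_P)$ on those of order $k$, for some function $\phi$. Then $I_g(f)=H_{g,k}(\kappa,\gamma)$, where $\gamma(m,a)$ is the sum of $\phi(\nu)\ee(a\nu)$ over all $\nu\in\Q/\Z$ of order $m$.
\end{cor}

In particular $Z(\cM_g)=\sum_kH_{g,k}\bigl(1,c_m(a)\bigr)$, which is the result of \cite{HZ,Gorsky} in our notation.

\section{Theta characteristics fixed by an automorphism}\label{sec-fixed}
In this section we fix $(C,\sigma)$, and we write $K=K_C$. We start with a description of the invariant roots of $K$ and of the trivial bundle.

\begin{lem}\label{lem-roots}
Let $\varepsilon\in\{0,1\}$ and let $r\geqslant1$ be a divisor of $\varepsilon(2g-2)$.
\begin{enumerate}
\item Every class $L\in\Pic(C)$ with $L^r\cong K^\varepsilon$ that is fixed by $\sigma$ has exactly $k$ non-isomorphic equivariant structures, and they differ by powers of $N$. For each of them there is a unique $j\in\Z/k\Z$ such that $L^r\cong K^\varepsilon\otimes N^j$ equivariantly.
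\item Let $j\in\Z/k\Z$ and $\lambda_P\in\frac1{m_P}\Z/\Z$ be given. The equivariant line bundles $L$ with ages $\lambda_P$ and with $L^r\cong K^\varepsilon\otimes N^j$ form a torsor under $\Jac(X)[r]$ if
\begin{equation}\label{eq-conditions}
r\lambda_P=j\nu_P-\frac{\varepsilon}{m_P}\ \text{ for all } P
\qquad\text{and}\qquad
\sum_P\lambda_P=\frac{\varepsilon(2g-2)}{rk}
\end{equation}
hold in $\Q/\Z$. Otherwise there are none.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a lift of $\sigma$ to $L$. Its $k$th power is a scalar, so exactly $k$ of its multiples define an action of $G$. These actions are non-isomorphic, since the automorphisms of $L$ are scalars. The same remark applied to $L^r$ completes the proof of (1).

The first condition in \eqref{eq-conditions} is clearly necessary. By \eqref{eq-degree}, the second one is equivalent to the existence of an equivariant line bundle $L_1$ of degree $\varepsilon(2g-2)/r$ with ages $\lambda_P$. If both hold, then $K^\varepsilon\otimes N^j\otimes L_1^{-r}$ has degree zero and trivial ages, so it equals $\pi^*\xi$ for a unique $\xi\in\Jac(X)$. The bundles we are looking for are then the $L_1\otimes\pi^*\eta$ with $\eta^r\cong\xi$.
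\end{proof}

Let now $M$ be an equivariant line bundle with $M^2\cong K\otimes N^j$, and define
\begin{equation}\label{eq-theta}
\theta_P=\age_P(M)-\frac{m_P-1}{2m_P}\in\Q/\Z.
\end{equation}
By \eqref{eq-RH}, the conditions \eqref{eq-conditions} for $r=2$ and $\varepsilon=1$ become
\[
2\theta_P=j\nu_P\quad\text{for all }P\qquad\text{and}\qquad\sum_P\theta_P=0.
\]
For $x\in\Q/\Z$ different from $1/2$, let $\langle x\rangle$ be its representative in $(-1/2,1/2)$. Put
\[
h_i=\dim H^0(C,M\otimes N^i)^G,\qquad\text{so that}\qquad h^0(C,M)=\sum_{i\in\Z/k\Z}h_i.
\]
By Serre duality, $H^1(C,M\otimes N^i)^G$ has dimension $h_{-j-i}$. The Riemann--Roch theorem on $X$, together with \eqref{eq-RH} and \eqref{eq-degree}, then gives
\begin{equation}\label{eq-RR}
h_i-h_{-j-i}=\sum_P\Bigl(\frac{m_P-1}{2m_P}-\{\age_P(M)+i\nu_P\}\Bigr)=-\sum_P\langle\theta_P+i\nu_P\rangle.
\end{equation}
For the last equality, note that each term of the middle sum has absolute value less than $1/2$.

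To find the parity of such sums we use the following observation. Let $x_P$ be rational numbers whose sum $\beta$ is an integer, and let $t$ be an integer such that no $tx_P$ lies in $\frac12+\Z$. The integer nearest to $tx_P$ is $tx_P-\langle tx_P\rangle$, and it is even exactly when $\cos(\pi tx_P)>0$. Hence
\begin{equation}\label{eq-sign}
(-1)^{\sum_P\langle tx_P\rangle}=(-1)^{t\beta}\prod_P\sgn\cos(\pi tx_P).
\end{equation}
We also note that for $m$ odd and $b$ prime to $m$,
\begin{equation}\label{eq-gauss}
\sgn\prod_{t=1}^{(m-1)/2}\cos\frac{2\pi bt}{m}=\leg{m}
\qquad\text{and}\qquad
\prod_{t\in\Z/m\Z}\cos\frac{2\pi bt}{m}>0.
\end{equation}
Indeed, the first product does not depend on $b$. For $b=1$ its negative factors are those with $m/4<t<m/2$, and their number is odd exactly when $m\equiv\pm3\bmod 8$. The second product is the square of the first.

Replacing $M$ by $M\otimes N$ changes $j$ into $j+2$. It is therefore enough to consider $j=0$, and $j=1$ with $k$ even.

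\subsection{The case $j=0$}
Here $2\age_P(M)=-1/m_P$, which forces every $m_P$ to be odd. Assume that this is so, and put $D=\sum_P\frac{m_P-1}{2}D_P$. As $K\cong\pi^*K_X\otimes\mathcal O(2D)$ equivariantly, the bundles $M$ with $j=0$ are exactly the
\[
M_\vartheta=\pi^*\vartheta\otimes\mathcal O(D),
\]
where $\vartheta$ is a theta characteristic on $X$. For these, all $\theta_P$ vanish.

\begin{prop}\label{prop-j0}
If $k$ is odd, then
\[
(-1)^{h^0(C,M_\vartheta)}=(-1)^{h^0(X,\vartheta)}\prod_P\leg{m_P}.
\]
If $k$ is even, then $\sum_\vartheta(-1)^{h^0(C,M_\vartheta)}=0$.
\end{prop}

\begin{proof}
We have $h_0=h^0(X,\vartheta)$. Let $k$ be odd. Pairing $i$ with $-i$ and using \eqref{eq-RR}, we get
\[
h^0(C,M_\vartheta)\equiv h^0(X,\vartheta)+\sum_{t=1}^{(k-1)/2}\sum_P\langle t\nu_P\rangle\pmod 2.
\]
Choose a representative of $\nu_P$ of the form $x_P=2b_P/m_P$. The integer $\beta=\sum x_P$ is then even. The range $1\leqslant t\leqslant(k-1)/2$ consists of the integers from $1$ to $(m_P-1)/2$, followed by $(k/m_P-1)/2$ complete systems of residues modulo $m_P$. The first statement thus follows from \eqref{eq-sign} and \eqref{eq-gauss}.

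Let $k$ be even. Since the $m_P$ are odd, the ages of $N^{k/2}$ vanish, and $N^{k/2}\cong\pi^*\eta$ for an $\eta\in\Jac(X)$ of order exactly two. Hence $h_{k/2}=h^0(X,\vartheta\otimes\eta)$. By \eqref{eq-RR}, the parity of $h_i+h_{-i}$ does not depend on $\vartheta$. So $h^0(C,M_\vartheta)$ is congruent to $h^0(\vartheta)+h^0(\vartheta\otimes\eta)$ up to a constant, and we conclude by \eqref{eq-mumford}.
\end{proof}

\subsection{The case $j=1$}
Assume that $k$ is even. We call an element $\theta\in\frac1{2k}\Z/\Z$ \emph{admissible} if its order is not congruent to $2$ modulo $4$. An element $\nu\in\frac1k\Z/\Z$ of order $m$ is the double of exactly one admissible element if $m$ is odd, and this element has order $m$. If $m$ is even, it is the double of two admissible elements, both of order $2m$.

Suppose that $2\theta_P=\nu_P$. Then $\theta_P+(m_P-1)/2m_P$ lies in $\frac1{m_P}\Z/\Z$ if and only if $\theta_P$ is admissible. By Lemma~\ref{lem-roots}, the bundles $M$ with $j=1$ therefore form one torsor under $\Jac(X)[2]$ for each element of
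\[
\Theta(\sigma)=\Bigl\{(\theta_P)_P:\ \theta_P\text{ admissible},\ 2\theta_P=\nu_P,\ \sum_P\theta_P=0\Bigr\}.
\]

Let $\theta$ be admissible, and write the order of $2\theta$ as $m=2^vm'$ with $m'$ odd. If $v\geqslant1$, write the $2$-primary part of $\theta$ as $w/2^{v+1}$ with $w$ odd, where we take $w=\pm1$ if $v=1$. We define
\begin{equation}\label{eq-omega}
\omega_k(\theta)=
\begin{cases}
1&\text{if } m\text{ is odd},\\[2pt]
(-1)^{k/4}&\text{if } m\text{ and }k/m\text{ are even},\\[2pt]
\leg{m'}\,\ee(w/8)&\text{if } k/m\text{ is odd and } v=1,\\[2pt]
\leg{m'w}&\text{if } k/m\text{ is odd and } v\geqslant2.
\end{cases}
\end{equation}

\begin{prop}\label{prop-j1}
If $k$ is even and $M^2\cong K\otimes N$, then $(-1)^{h^0(C,M)}=\prod_P\omega_k(\theta_P)$.
\end{prop}

\begin{proof}
The involution $i\mapsto-1-i$ of $\Z/k\Z$ has no fixed points, and its orbits are represented by $0\leqslant i<k/2$. Moreover $\theta_P+i\nu_P=(2i+1)\theta_P$. Choose representatives $x_P\in\Q$ of the $\theta_P$, with sum $\beta$. The odd integers between $0$ and $k$ add up to $k^2/4$, so \eqref{eq-RR} and \eqref{eq-sign} give
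\begin{equation}\label{eq-product}
(-1)^{h^0(C,M)}=(-1)^{\beta k^2/4}\prod_P\sgn\Pi(x_P),\qquad\text{where}\quad
\Pi(x)=\prod_{\substack{0<t<k\\ t\text{ odd}}}2\cos(\pi tx).
\end{equation}
We now fix $P$ and omit it from the notation.

If $m$ is odd, we choose $x=2b/m$. The odd $t$ between $0$ and $k$ run $k/2m$ times through $\Z/m\Z$. Hence $\Pi(x)>0$ by \eqref{eq-gauss}.

If $m$ is even, we choose
\[
x=\frac{w}{2^{v+1}}+\frac{2b}{m'}=\frac{c}{2m},\qquad c=wm'+2^{v+2}b,
\]
and we put $l=k/m$. We first compute $\Pi(1/2m)$. The numbers $\ee(t/2m)$, for odd $t$ between $0$ and $2m$, are the roots of $z^m+1$. Evaluating this polynomial at $z=-1$ gives
\[
\Bigl(\prod_{\substack{0<t<m\\ t\text{ odd}}}2\cos\frac{\pi t}{2m}\Bigr)^2
=\prod_{\substack{0<t<2m\\ t\text{ odd}}}\bigl|1+\ee(t/2m)\bigr|=2.
\]
Divide the factors of $\Pi(1/2m)$ into the $l$ blocks $im<t<(i+1)m$, for $0\leqslant i<l$. By the symmetries of the cosine, each block has absolute value $\sqrt2$. It consists of $m/2$ factors, which are all negative if $i\equiv1,2\bmod 4$ and all positive otherwise. Therefore $\Pi(1/2m)=\delta\,(\sqrt2)^{\,l}$, where $\delta=-1$ if $m\equiv l\equiv2\bmod4$ and $\delta=1$ otherwise.

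The integer $c$ is prime to $4m$. The automorphism $\ee(1/4m)\mapsto\ee(c/4m)$ of the cyclotomic field sends $\Pi(1/2m)$ to $\Pi(c/2m)$, and it sends $\sqrt2$ to $\leg{c}\sqrt2$. As $c\equiv wm'\bmod 8$, we obtain
\[
\sgn\Pi(x)=\delta\,\leg{m'w}^{l}.
\]
This equals $(-1)^{k/4}$ if $l$ is even, and $\leg{m'w}$ if $l$ is odd.

If $4$ divides $k$, the first factor on the right of \eqref{eq-product} is $1$ and the third case of \eqref{eq-omega} does not occur, so we are done. If $k\equiv2\bmod4$, then at every point with $m_P$ even we have $v=1$, $l$ odd and $w_P=\pm1$, so that $\sgn\Pi(x_P)=\leg{m'_P}$. The integer $\beta$ is the sum of $\frac14\sum w_P$ and a fraction with even numerator and odd denominator. Both summands must then be integers, and the second one is even. Hence $(-1)^\beta=\prod\ee(w_P/8)$, which completes the proof.
\end{proof}

\subsection{The number of even and of odd invariant theta characteristics}
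Let $T(\sigma)$ be the number of theta characteristics fixed by $\sigma$. Let $A(\sigma)$ be the number of even ones among them, minus the number of odd ones.

\begin{thm}\label{thm-fixed}
Let $u$ be the number of branch points for which $m_P$ is even. Then
\[
T(\sigma)=\begin{cases}2^{2h}&\text{if } u=0,\\ 2^{2h+u-2}&\text{if } u>0,\end{cases}
\qquad\qquad
A(\sigma)=\begin{cases}
\displaystyle 2^h\prod_P\leg{m_P}&\text{if } k\text{ is odd},\\[12pt]
\displaystyle 2^{2h-1}\sum_{(\theta_P)\in\Theta(\sigma)}\prod_P\omega_k(\theta_P)&\text{if } k\text{ is even}.
\end{cases}
\]
\end{thm}

\begin{proof}
If $k$ is odd, every invariant theta characteristic has exactly one equivariant structure with $j=0$. The result follows from Proposition~\ref{prop-j0} and \eqref{eq-mumford}.

If $k$ is even, every invariant theta characteristic has exactly two equivariant structures with $j\in\{0,1\}$. The formula for $A(\sigma)$ then follows from Propositions~\ref{prop-j0} and~\ref{prop-j1}. If $u=0$, there are $2^{2h}$ equivariant bundles with $j=0$, and $\Theta(\sigma)$ has one element. If $u>0$, there are none with $j=0$. In this case there are $2^u$ choices of admissible $\theta_P$ with $2\theta_P=\nu_P$. Their sum is $0$ or $1/2$, and it changes when one choice is changed, so $|\Theta(\sigma)|=2^{u-1}$. This gives $T(\sigma)$.
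\end{proof}

\section{Euler characteristics in the spin case}\label{sec-spin}

\subsection{The formula}
We define three functions by
\[
\alpha(m,a)=\begin{cases}c_m(a)&m\text{ odd},\\ 2c_m(a)&m\text{ even},\end{cases}
\qquad
\alpha_0(m,a)=\begin{cases}c_m(a)&m\text{ odd},\\ 0&m\text{ even},\end{cases}
\]
and, for $m=2^vm'$ dividing $k$ with $m'$ odd, by the following table.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|l}
&\gamma_k(m,a)\\ \hline
k/m\text{ even},\ v=0& c_m(a)\\ \hline
k/m\text{ even},\ v\geqslant1& (-1)^{k/4}\,c_{2m}(a)\\ \hline
k/m\text{ odd},\ v=0& \leg{m}\,c_m(a)\\ \hline
k/m\text{ odd},\ v=1& \sqrt2\,\leg{m'(2a+1)}\,c_{m'}(a)\\ \hline
k/m\text{ odd},\ v\geqslant2& 2^{v-1}\sqrt2\,\leg{m'a'}\,c_{m'}(a)\ \text{ if } a=2^{v-2}a'\text{ with } a'\text{ odd, and } 0\text{ otherwise}
\end{array}
\]

\begin{thm}\label{thm-main}
For every $g\geqslant2$ we have
\begin{align*}
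Z(\cS_g^+)+Z(\cS_g^-)&=\sum_{k\geqslant1}\Bigl(\frac14\,H_{g,k}(2,\alpha)+\frac34\,H_{g,k}(2,\alpha_0)\Bigr),\\
Z(\cS_g^+)-Z(\cS_g^-)&=\sum_{k\text{ odd}}H_{g,k}(\sqrt2,\gamma_k)+\frac12\sum_{k\text{ even}}H_{g,k}(2,\gamma_k).
\end{align*}
\end{thm}

\begin{proof}
The two left hand sides are $I_g\bigl(T(\sigma)q(\sigma)\bigr)$ and $I_g\bigl(A(\sigma)q(\sigma)\bigr)$. With the convention $0^0=1$, Theorem~\ref{thm-fixed} says that
\[
T(\sigma)=2^{2h}\Bigl(\frac14\,2^u+\frac34\,0^u\Bigr).
\]
So the first formula follows from Corollary~\ref{cor-count}. The same corollary gives the terms with $k$ odd in the second formula.

Let $k$ be even and insert the expression for $A(\sigma)$ in Lemma~\ref{lem-count}. The sum over the $\nu_i$ and the sum over $\Theta(\sigma)$ combine into a single sum over admissible $\theta_1,\ldots,\theta_s$ with $\sum\theta_i=0$, such that the order $m_i$ of $2\theta_i$ is a divisor of $n$ greater than $1$ and \eqref{eq-RH} holds. We apply \eqref{eq-orth} to $x=\sum\theta_i$. The contribution of the automorphisms of order $k$ is then $\frac12H_{g,k}(2,\gamma)$, where
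\[
\gamma(m,a)=\sum_{\theta}\omega_k(\theta)\,\ee(a\theta)
\]
and $\theta$ runs over the elements of order $m$ if $m$ is odd, and of order $2m$ if $m$ is even.

It remains to check that $\gamma=\gamma_k$. If $k/m$ is even, then $\omega_k$ is constant on these elements and the claim is clear. If $k/m$ is odd, we decompose $\theta$ into its $2$-primary part and its part of odd order. The sum over the latter gives the factor $c_{m'}(a)$. For $v=1$ the sum over the former gives $\leg{m'}$ times
\[
\sum_{w=\pm1}\ee\Bigl(\frac w8+\frac{aw}4\Bigr)=2\cos\frac{\pi(2a+1)}{4}=\sqrt2\,\leg{2a+1}.
\]
For $v\geqslant2$ it gives $\leg{m'}$ times $\sum_w\leg{w}\,\ee(aw/2^{v+1})$, where $w$ runs over the odd classes modulo $2^{v+1}$. Replacing $w$ by $w+8$ shows that this sum vanishes unless $a=2^{v-2}a'$ for an integer $a'$. In that case it is $2^{v-2}$ times the Gauss sum $\sum_{w\bmod8}\leg{w}\,\ee(a'w/8)$, which equals $2\sqrt2\,\leg{a'}$ for odd $a'$ and $0$ for even $a'$.
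\end{proof}

\begin{cor}\label{cor-prym}
The cycle index of the moduli space of Prym curves is
\[
Z(\cR_g)=\sum_{k\geqslant1}\Bigl(\frac14\,H_{g,k}(2,\alpha)+\frac34\,H_{g,k}(2,\alpha_0)-H_{g,k}\bigl(1,c_m(a)\bigr)\Bigr).
\]
\end{cor}

\begin{proof}
Since $T(\sigma)>0$, the theta characteristics fixed by $\sigma$ form a torsor under $\Jac(C)[2]^\sigma$. Hence $\sigma$ fixes $T(\sigma)-1$ points of order two.
\end{proof}

\subsection{Numerical values}
The next table lists all the terms in genus two. The mass of a type of automorphism is the value of $I_2$ on its characteristic function, as given by Lemma~\ref{lem-count}.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c|c|c|c|c|c}
k&1&2&2&3&4&5&6&6&8&10\\
h&2&0&1&0&0&0&0&0&0&0\\
(m_P)&\emptyset&2^6&2^2&3^4&2^2,4^2&5^3&3,6^2&2^2,3^2&2,8^2&2,5,10\\ \hline\hline
\text{mass}&-\frac1{240}&-\frac1{240}&\frac1{12}&-\frac1{12}&-\frac18&\frac25&\frac16&-\frac1{12}&\frac14&\frac25\\
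T&16&16&4&1&4&1&1&1&2&1\\
A&4&4&4&1&0&-1&1&1&-2&-1
\end{array}
\]
It gives $E(S_2^+)+E(S_2^-)=1$ and $E(S_2^+)-E(S_2^-)=-1$. Evaluating the formulas in the same way for $g\leqslant6$ we find the following Euler characteristics, where the first row is that of \cite{HZ}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|r|r|r|r|r}
g&2&3&4&5&6\\ \hline\hline
E(M_g)&1&3&2&3&4\\
E(S_g^+)&0&3&2&-4&-12\\
E(S_g^-)&1&2&0&-1&-12\\
E(R_g)&0&2&0&-8&-28
\end{array}
\]
The rational cohomology of $M_g$ injects into that of each of its finite coverings. So whenever an entry is smaller than the one in the first row, the corresponding space has cohomology of odd degree that does not come from $M_g$.

\begin{remark}
The case $g=2$ can be checked independently. The spaces $S_2^+$, $S_2^-$ and $R_2$ are the quotients of $M_{0,6}$ by $\fS_3\wr\fS_2$, $\fS_5$ and $\fS_4\times\fS_2$. The corresponding permutation representations of $\fS_6$ are $[6]+[4,2]$, $[6]+[5,1]$ and $[6]+[5,1]+[4,2]$. Among these constituents, only $H^0=[6]$ and $H^1=[4,2]$ occur in the cohomology of $M_{0,6}$, see \cite{Getzler0}. This gives the values $0$, $1$ and $0$ again.
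\end{remark}

\subsection{Large genus}
Recall that $\chi_{g,0}=\zeta(1-2g)/(2-2g)$, and that $|\zeta(1-2g)|\sim2\,(2g-1)!/(2\pi)^{2g}$.

\begin{cor}
There is a constant $c$ such that
\[
E(S_g^{\pm})=2^{g-1}(2^g\pm1)\,\frac{\zeta(1-2g)}{2-2g}+O(c^g\,g!).
\]
In particular $E(S_g^+)-E(S_g^-)\sim2^g\,\zeta(1-2g)/(2-2g)$ as $g\to\infty$.
\end{cor}

\begin{proof}
The main term is the contribution of $k=1$. For $k\geqslant2$, Equation~\eqref{eq-RH} gives $2h-2+s/2\leqslant(2g-2)/k$. Hence $2h\leqslant g+1$ and $2h+s\leqslant4+4g/k$. By Theorem~\ref{thm-HZ},
\[
|\chi_{h,s}|/s!\leqslant(2h+1)\,2^{2h+s}\,(2h)!.
\]
For given $k,h,s$ there are at most $k^{2h+s}$ coverings in the proof of Lemma~\ref{lem-count}, and an automorphism fixes at most $2^{2g}$ theta characteristics. The contribution of $(k,h,s)$ is therefore at most $(2k)^{4+4g/k}\,2^{2g}\,(g+2)!$ in absolute value. Since $(2k)^{1/k}$ is bounded and $k$, $h$, $s$ are all $O(g)$, the result follows.
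\end{proof}

\section{Euler characteristics in the higher spin case}\label{sec-higher}
Let $\varepsilon\in\{0,1\}$ and let $r\geqslant1$ divide $\varepsilon(2g-2)$. We denote by $\cS_g^{r,\varepsilon}$ the covering of $\cM_g$ whose fibre over $C$ is the set of $L\in\Pic(C)$ with $L^r\cong K_C^\varepsilon$.

For $\varepsilon=1$ this is the moduli space of $r$-spin curves. It is connected if $r$ is odd. If $r$ is even it has two connected components $\cS_g^{r,+}$ and $\cS_g^{r,-}$, distinguished by the parity of the theta characteristic $L^{r/2}$, see \cite{Jarvis}. For $\varepsilon=0$ it is the disjoint union, over the divisors $d$ of $r$, of the moduli spaces $\cR_{g,d}$ of curves with a point of order $d$ on the Jacobian. Hence
\[
Z(\cR_{g,r})=\sum_{d\mid r}\mu(r/d)\,Z(\cS_g^{d,0}).
\]

For integers $j$ and $b$ we put
\[
\alpha_{j,b}(m,a)=\sum_{x,y}\ee\Bigl(\frac{ax+by}{m}\Bigr),
\]
where the sum is over the $x\in(\Z/m\Z)^\times$ and $y\in\Z/m\Z$ that satisfy $ry\equiv jx-\varepsilon\bmod m$. If $\varepsilon=1$, if $r$ and $k$ are even and if $j$ is odd, we also put
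\[
\gamma_{k,j,b}(m,a)=\sum_{x,y}\omega_k\Bigl(\frac{ry-(j-1)x-m+1}{2m}\Bigr)\,\ee\Bigl(\frac{ax+by}{m}\Bigr),
\]
with the same range of summation. The argument of $\omega_k$ is a well-defined admissible element of $\Q/\Z$, whose double is $x/m$. Finally, put $\rho_k=\ee\bigl(-\varepsilon(2g-2)/rk\bigr)$.

\begin{thm}\label{thm-higher}
For every $g\geqslant2$ we have
\[
Z(\cS_g^{r,\varepsilon})=\sum_{k\geqslant1}\frac1{k^2}\sum_{0\leqslant j,b<k}\rho_k^{\,b}\,H_{g,k}(r,\alpha_{j,b}).
\]
If $\varepsilon=1$ and $r$ is even, then moreover
\[
Z(\cS_g^{r,+})-Z(\cS_g^{r,-})=
\sum_{k\text{ odd}}\frac1{k^2}\sum_{0\leqslant j,b<k}\rho_k^{\,b}\,H_{g,k}\Bigl(\frac r{\sqrt2},\leg{m}\alpha_{j,b}\Bigr)
+\sum_{k\text{ even}}\frac1{k^2}\sum_{\substack{0\leqslant j,b<k\\ j\text{ odd}}}\rho_k^{\,b}\,H_{g,k}(r,\gamma_{k,j,b}).
\]
\end{thm}

\begin{proof}
Let $\sigma$ have order $k$. By Lemma~\ref{lem-roots}, the number of roots fixed by $\sigma$ is $r^{2h}/k$ times the number of solutions $(j,(\lambda_P))$ of \eqref{eq-conditions}. Both sides of the second condition in \eqref{eq-conditions} lie in $\frac1k\Z/\Z$, so its characteristic function is
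\[
\frac1k\sum_{b=0}^{k-1}\rho_k^{\,b}\prod_P\ee(b\lambda_P).
\]
Writing $\nu_P=x/m_P$ and $\lambda_P=y/m_P$, the first condition reads $ry\equiv jx-\varepsilon\bmod m_P$. For fixed $j$ and $b$, the sum over the $\lambda_P$ is thus a product of functions of the $\nu_P$. Corollary~\ref{cor-count} now gives the first formula.

For the second formula, each solution $(j,(\lambda_P))$ has to be weighted by the average of $(-1)^{h^0(L^{r/2})}$ over the corresponding torsor under $\Jac(X)[r]$. Multiplication by $r/2$ maps $\Jac(X)[r]$ onto $\Jac(X)[2]$. So $L^{r/2}$ runs, with constant multiplicity, through a torsor under $\Jac(X)[2]$ of equivariant square roots of $K\otimes N^j$.

If $k$ is odd, or if $k$ and $j$ are even, a twist by a power of $N$ turns this torsor into the set of all $M_\vartheta$. By Proposition~\ref{prop-j0} and \eqref{eq-mumford}, the average is $2^{-h}\prod_P\leg{m_P}$ in the first case and $0$ in the second.

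If $k$ is even and $j$ is odd, then $M=L^{r/2}\otimes N^{-(j-1)/2}$ satisfies $M^2\cong K\otimes N$, and \eqref{eq-theta} gives
\[
\theta_P=\frac r2\,\lambda_P-\frac{j-1}{2}\,\nu_P-\frac{m_P-1}{2m_P}=\frac{ry-(j-1)x-m_P+1}{2m_P}.
\]
By Proposition~\ref{prop-j1}, the average is $\prod_P\omega_k(\theta_P)$. Inserting these weights and applying Corollary~\ref{cor-count} again proves the theorem.
\end{proof}

\begin{remark}
The first case with $\varepsilon=1$ that is not covered by Theorem~\ref{thm-main} is $g=3$ and $r=4$. Here the two formulas of Theorem~\ref{thm-higher} take the values $14$ and $0$ at $q_l=1$. Both components of the moduli space of $4$-spin curves of genus three therefore have Euler characteristic $7$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Atiyah} M. F. Atiyah:
{\sl Riemann surfaces and spin structures.}
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 47--62.

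\bibitem{Beauville} A. Beauville:
{\sl Vanishing thetanulls on curves with involutions.}
Rend. Circ. Mat. Palermo (2) \textbf{62} (2013), 61--66.

\bibitem{BC} J. Bergstr\"om, F. Cl\'ery:
{\sl Dimension formulas for spaces of vector-valued Siegel modular forms of degree two and level two.}
Preprint, 2023.

\bibitem{Bergvall} O. Bergvall:
{\sl Equivariant cohomology of moduli spaces of genus three curves with level two structure.}
Geom. Dedicata \textbf{202} (2019), 165--191.

\bibitem{BH} G. Bini, J. Harer:
{\sl Euler characteristics of moduli spaces of curves.}
J. Eur. Math. Soc. \textbf{13} (2011), 487--512.

\bibitem{BD} H. W. Braden, L. Disney-Hogg:
{\sl Orbits of theta characteristics.}
Preprint, 2024.

\bibitem{Brown} K. S. Brown:
{\sl Complete Euler characteristics and fixed-point theory.}
J. Pure Appl. Algebra \textbf{24} (1982), 103--121.

\bibitem{CGMSS} M. Costantini, A. Giacchetto, M. M\"oller, A. Sauvaget, J. Schmitt:
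{\sl Euler characteristics of strata of $k$-differentials.}
arXiv:2609.26922.

\bibitem{Getzler0} E. Getzler:
{\sl Operads and moduli spaces of genus $0$ Riemann surfaces.}
The moduli space of curves (Texel Island, 1994), 199--230, Progr. Math. \textbf{129}, Birkh\"auser, Boston, 1995.

\bibitem{Getzler2} E. Getzler:
{\sl Euler characteristics of local systems on $\mathcal M_2$.}
Compositio Math. \textbf{132} (2002), 121--135.

\bibitem{Gorsky} E. Gorsky:
{\sl The equivariant Euler characteristic of moduli spaces of curves.}
Adv. Math. \textbf{250} (2014), 588--595.

\bibitem{Harer} J. Harer:
{\sl Stability of the homology of the moduli spaces of Riemann surfaces with spin structure.}
Math. Ann. \textbf{287} (1990), 323--334.

\bibitem{HZ} J. Harer, D. Zagier:
{\sl The Euler characteristic of the moduli space of curves.}
Invent. Math. \textbf{85} (1986), 457--485.

\bibitem{Jarvis} T. J. Jarvis:
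{\sl Geometry of the moduli of higher spin curves.}
Internat. J. Math. \textbf{11} (2000), 637--663.

\bibitem{KS} S. Kallel, D. Sjerve:
{\sl Invariant spin structures on Riemann surfaces.}
Ann. Fac. Sci. Toulouse Math. (6) \textbf{19} (2010), 457--477.

\bibitem{Mumford} D. Mumford:
{\sl Theta characteristics of an algebraic curve.}
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem{Serre} J.-P. Serre:
{\sl Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques.}
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 547--552.

\end{thebibliography}
\end{document}
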